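\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cmll}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\muMALL}{\mu\mathsf{MALL}}
\newcommand{\muPA}{\mu\mathsf{PA}(X)}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\CA}{\text{-}\mathsf{CA}_0}
\newcommand{\PCA}{\Pi^1_2\CA}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\Term}{\mathsf{Term}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\one}{\mathrm{one}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Bool}{\mathbb{B}}
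\newcommand{\ff}{\mathsf{f}}
\newcommand{\red}{\rightsquigarrow}

\title[The Strength of Ill-founded Cut Elimination]{The cost of progress: Determinacy, Reflection and the Strength of Ill-founded Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cut elimination for ill-founded proofs asserts that an infinite rewriting process converges, and that its limit still satisfies the \emph{progressivity} condition. For $\muMALL$, linear logic with least and greatest fixed points, the known proofs use impredicative semantic constructions. We ask how much of this is necessary.

We determine the exact logical strength of the theorem. Over $\ACA$ it is equivalent to the simultaneous determinacy of sequences of parity games. Over $\PCA$ it is therefore equivalent to Rabin's decidability theorem and to $\Pi^1_3$-reflection, and it is unprovable in $\Delta^1_3\CA$. The termination of a single cut at Boolean type already implies parity determinacy. For cyclic proofs, cut elimination is equivalent to $\Pi^1_2$-reflection for $\PCA$, while convergence alone amounts to $\Pi^0_2$-reflection.
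\end{abstract}

\maketitle

\section{Introduction}

Since Gentzen, proof theorists have asked two questions about a cut elimination theorem: whether it holds, and what is needed to prove it. The second question decides which methods can succeed. Cut elimination for second-order logic, for instance, implies the consistency of second-order arithmetic, so the impredicativity of reducibility candidates cannot be avoided there (see \cite{Gir87a}).

In ill-founded proof theory, derivations may have infinite branches, and a global \emph{progressivity} condition selects the sound ones. Cut elimination then has two parts. The rewriting process must converge to a cut-free derivation (\emph{productivity}), and the limit must be progressing. The reference system is $\muMALL$, multiplicative additive linear logic with least and greatest fixed points. For this system the first question was answered by Baelde, Doumane and Saurin \cite{BDS16}, using a truth semantics, and again by Curzi and Leigh \cite{CL26}, using reducibility candidates with ordinal approximants. Curzi and Leigh single out the preservation of progressivity as the central difficulty of the subject, and look for a uniform proof-theoretic treatment.

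The present article answers the second question. We show that each natural form of the theorem is \emph{equivalent} to a determinacy or reflection principle. In the following table, reflection always means reflection for $\PCA$, and $\Det^\omega$ says that every sequence of parity games has a sequence of winning strategies.

\begin{center}
\medskip
\begin{tabular}{l|c|c}
Derivations & Productivity & Full cut elimination\\ \hline
cyclic & $\Pi^0_2$-reflection & $\Pi^1_2$-reflection\\
cut formulas of bounded depth & $\Pi^1_3$-reflection & $\Pi^1_3$-reflection\\
arbitrary & $\Det^\omega$ & $\Det^\omega$
\end{tabular}
\medskip
\end{center}

The first row is proved over $\PCA$ and the other two over $\ACA$. The last two rows differ over $\ACA$. Over $\PCA$ they coincide, and are equivalent to Rabin's theorem on the monadic theory of the binary tree.

Three consequences stand out. First, no proof of the theorem, whatever reduction strategy it uses, can be carried out in $\Delta^1_3\CA$, or in $\PCA$ together with a true $\Sigma^1_3$ sentence. The latter rules out any argument in $\PCA$ that assumes the well-foundedness of a recursive ordinal notation system, however large. Second, the strength is present in a very small case: the statement that one cut between two cut-free progressing derivations evaluates to a Boolean already implies that all parity games are determined. Third, we can say when preserving progressivity is harder than productivity. It is strictly harder for cyclic derivations, and exactly as hard for arbitrary ones.

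Both halves of the main equivalence come from reading a cut as a game. Along a run of the reduction procedure, the two premises of a cut play a parity game on the cut formula. Following the winners leads to a branch whose good thread must survive in the limit. Conversely, an undetermined game gives two progressing derivations, each refuting every strategy of one player, whose interaction never ends.

\subsection*{Related work}
Cut elimination for the additive fragment is due to Fortier and Santocanale \cite{FS13}. Our reduction procedure is the multicut procedure of \cite{BDS16}, and the games of Section~\ref{sec:upper} recast the truth semantics of that paper. The view of cut elimination as a debate between backtracking strategies goes back to Coquand \cite{Coq95}. The construction of Section~\ref{sec:lower} is in the spirit of Sch\"utte's deduction chains.

The closest earlier result is due to Curzi and Das \cite{CD25}. They show that circular proofs with fixed points represent exactly the provably recursive functions of $\PCA$; the conference version also treats linear logic. This already puts cut elimination beyond $\PCA$. The $\Pi^0_2$ entry of our table is in essence a formalised version of their theorem, and Section~\ref{sec:cyclic} adapts their chain of translations. To our knowledge the other entries are new. They concern ill-founded derivations that are not finitely presented, or the progressivity of infinite normal forms, and representable functions detect neither.

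The links between determinacy, Rabin's theorem and reflection are due to Ko{\l}odziejczyk and Michalewski \cite{KM16} and to Pacheco and Yokoyama \cite{PY22}, building on \cite{MT07,Mol02}. What we use from this work is stated in Facts~\ref{fact:det} and~\ref{fact:cons}.

\subsection*{Outline of the paper}
Sections~\ref{sec:mall} and~\ref{sec:games} recall $\muMALL$ and parity games. Section~\ref{sec:upper} derives cut elimination from determinacy. Section~\ref{sec:lower} proves the converse and the main equivalences (Theorem~\ref{thm:main}). Section~\ref{sec:cyclic} treats cyclic derivations (Theorem~\ref{thm:cyclic}) and separates the principles (Corollary~\ref{cor:sep}).

\subsection*{Conventions on second-order arithmetic}
We follow \cite{Sim09}. Formulas, nodes and finite graphs are coded by numbers. Trees, derivations, branches and strategies are sets, and branches are always infinite. Unless another theory is named, we reason in $\ACA$. The objects we construct are arithmetical in the given data, and our inductions are on arithmetical statements. We write $\RFN(\Gamma)$ for the statement that every $\Gamma$ sentence provable in $\PCA$ is true.

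\section{Ill-founded $\muMALL$}\label{sec:mall}

We use the system of \cite{BDS16,CL26}, with exchange left implicit.

\subsection{Formulas}

\emph{Formulas} are the closed expressions of the grammar
\[
\phi ::= X \mid \unit \mid \bot \mid \top \mid \zero \mid \phi\otimes\phi \mid \phi\parr\phi \mid \phi\oplus\phi \mid \phi\with\phi \mid \mu X\phi \mid \nu X\phi .
\]
Negation $(\cdot)^\perp$ fixes variables and exchanges $\unit/\bot$, $\top/\zero$, $\otimes/\parr$, $\oplus/\with$ and $\mu/\nu$. The \emph{depth} of a formula is its largest number of nested binders. We write $\Bool$ for $\unit\oplus\unit$.

\begin{defn}[Addresses and paths]
The \emph{components} of a binary formula are its two immediate subformulas. The only component of $\kappa X\phi$, for $\kappa\in\{\mu,\nu\}$, is $\phi[\kappa X\phi/X]$. An \emph{address} of a formula is a finite sequence of successive choices of components, and a \emph{path} is an infinite one.
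\end{defn}

An address leads to a position in the syntax tree, if we jump from each variable to its binder. Among the binders that a path visits infinitely often, one has all the others in its scope. The path is \emph{good} if this outermost binder is a $\nu$, and \emph{bad} otherwise. It is well known that this depends only on a tail of the sequence of formulas visited, and agrees with the definition in \cite{CL26}. A path is good in $\phi$ iff it is bad in $\phi^\perp$.

Goodness is a parity condition. Let $\phi$ have depth at most $n$. An address leading to a binder in the scope of exactly $h$ others has \emph{rank} $2(n-h)$ if the binder is a $\nu$, and $2(n-h)-1$ if it is a $\mu$. Other addresses have rank $0$. A path is good iff the largest rank occurring infinitely often along it is even.

\subsection{Derivations, threads and progressivity}

A \emph{sequent} is a finite multiset of formula occurrences. A \emph{derivation} is a possibly infinite tree built from the rules
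\begin{gather*}
\frac{}{\unit}\qquad
\frac{\Gamma}{\Gamma,\bot}\qquad
\frac{\Gamma,\phi\quad\Delta,\psi}{\Gamma,\Delta,\phi\otimes\psi}\qquad
\frac{\Gamma,\phi,\psi}{\Gamma,\phi\parr\psi}\qquad
\frac{\Gamma,\phi\quad\Delta,\phi^\perp}{\Gamma,\Delta}\,\mathsf{cut}\\[1ex]
\frac{}{\Gamma,\top}\qquad
\frac{\Gamma,\phi_i}{\Gamma,\phi_0\oplus\phi_1}\qquad
\frac{\Gamma,\phi\quad\Gamma,\psi}{\Gamma,\phi\with\psi}\qquad
\frac{\Gamma,\phi[\kappa X\phi/X]}{\Gamma,\kappa X\phi}.
\end{gather*}
It is \emph{cyclic} if it is the unfolding of a finite graph. Principal and minor occurrences and immediate ancestors are as usual. Following an occurrence downwards, we reach its \emph{origin}, which is a cut formula or a formula of the conclusion. The occurrence is called \emph{internal} or \emph{external} accordingly, and it has an address in its origin.

\begin{defn}[Progressivity]
A \emph{thread} of a branch is a sequence of occurrences along a tail of the branch, each an immediate ancestor of the previous one, that is principal infinitely often. It is \emph{good} if the path it determines in its origin is good. A derivation is \emph{progressing} if each of its branches has a good thread.
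\end{defn}

The \emph{identity derivation} of $\phi^\perp,\phi$ decomposes the two formulas in step. It is cyclic. It is also progressing, because each branch has two dual threads.

\subsection{Cut reduction and $\omega$-normalisation}

The relation $\red$ consists of the usual steps, applied anywhere in a derivation. The \emph{critical} steps reduce a cut between principal formulas, in the cases $\unit/\bot$, $\otimes/\parr$, $\oplus/\with$ and $\mu/\nu$. The \emph{commuting} steps move a cut above a rule, possibly another cut, in which its cut formula is not principal. The cut is duplicated by $\with$ and erased by $\top$.

\begin{defn}[$\omega$-normalisation]
A sequence $d=d_0\red^* d_1\red^*\cdots$ is \emph{depth-increasing} if, for every $h$, only finitely many of its steps reduce a cut at a node of length less than $h$. Such a sequence has a limit. We call $d$ \emph{productive} if some such sequence has a cut-free limit, and \emph{$\omega$-normalisable} if some such sequence has a cut-free progressing limit. A derivation of $\Bool$ \emph{terminates} if it reduces in finitely many steps to one whose last rule is not a cut.
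\end{defn}

\begin{defn}[Cut elimination principles]
Let $\mathcal C$ be a class of derivations. The statements $\CE(\mathcal C)$ and $\Prod(\mathcal C)$ say that every progressing derivation in $\mathcal C$ is $\omega$-normalisable, respectively productive. The statement $\Term(\mathcal C)$ says that every progressing derivation of $\Bool$ in $\mathcal C$ terminates. We consider four classes:
\begin{itemize}
\item $\all$, the class of all derivations;
\item $\bd$, the derivations whose cut formulas have bounded depth;
\item $\one$, the derivations formed by one cut between two cut-free derivations;
\item $\cyc$, the cyclic derivations.
\end{itemize}
\end{defn}

Clearly $\CE(\mathcal C)\to\Prod(\mathcal C)\to\Term(\mathcal C)$, and $\one$ and $\cyc$ are contained in $\bd$. The theorem of \cite{BDS16,CL26} is $\CE(\all)$.

\subsection{Exponentials}

As in \cite{Bae12,Sau23}, for a fresh variable $Y$ we put
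\[
\wn\phi:=\mu Y(\phi\oplus(\bot\oplus(Y\parr Y))),\qquad
\oc\phi:=\nu Y(\phi\with(\unit\with(Y\otimes Y))).
\]
These binders are \emph{auxiliary}, and all others are \emph{proper}. Dereliction, weakening and contraction for $\wn$ are derivable by finitely many rules. Promotion, from $\wn\Gamma,\phi$ to $\wn\Gamma,\oc\phi$, is derivable by a cut-free loop. Unfold $\oc\phi$ and apply $\with$ twice. The first premise is $\wn\Gamma,\phi$, and the second is closed by weakenings and $\unit$. In the third, contract $\wn\Gamma$ and apply $\otimes$, which returns twice to $\wn\Gamma,\oc\phi$.

A \emph{sketch} is a derivation that may use these four rules, with their usual ancestry. Its \emph{expansion} is the derivation obtained by spelling them out.

\begin{lem}\label{lem:sketch}
\leavevmode
\begin{enumerate}
\item If the outermost binder visited infinitely often by a path is auxiliary, then the path eventually stays in the loop through $Y\parr Y$ or $Y\otimes Y$.
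\item Suppose every branch of a sketch has a thread that visits proper binders infinitely often, the outermost of those visited infinitely often being a $\nu$. Then the expansion is progressing.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $Y$ does not occur in $\phi$, a path entering $\phi$ can return to the binder of $Y$ only through a binder further out. This happens only finitely often.

(2) A branch of the expansion that stays in one promotion loop has a good thread through $\oc\phi$. Any other branch follows a branch of the sketch. The given thread lifts to it by inserting visits to auxiliary binders, and the result is good by (1).
\end{proof}

\section{Parity games and reflection}\label{sec:games}

\begin{defn}[Parity games]
A \emph{parity game of index $n$} is a function $\Omega$ from binary strings of even length to $\{0,\dots,n\}$. The players Odd and Even choose bits in turn, Odd first. Even wins if the largest value of $\Omega$ occurring infinitely often is even. A \emph{solution} of a sequence of games is a sequence giving, for each game, a player and a winning strategy for that player.

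$\Det_n$ says that every game of index $n$ is determined, and $\Det$ is $\forall n\,\Det_n$. The principle $\Det^\omega$ says that every sequence of games, each with its own index, has a solution.
\end{defn}

We also use games on binary trees with an arbitrary order of turns, forced moves, and terminal positions with a declared winner. For $n\ge1$, those with ranks at most $n$ are put uniformly into the above form by padding.

Over $\ACA$, $\Det$ is equivalent to the determinacy of all finite differences of $\mathbf\Sigma^0_2$ sets \cite[\S2.3]{KM16}. Hence the following results apply.

\begin{fact}\label{fact:det}
\leavevmode
\begin{enumerate}
\item $\ACA$ proves $\Det\leftrightarrow\RFN(\Pi^1_3)$ \cite[Theorem 1]{PY22}.
\item Provably in $\ACA$, for every $n$ the theory $\PCA$ proves $\Det_n$. The sentence $\Det$ is provable in $\Pi^1_3\CA$ but not in $\Delta^1_3\CA$ (\cite{MT07}, \cite[\S4]{KM16}).
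\item Over $\PCA$, $\Det$ is equivalent to complementation for tree automata and to Rabin's decidability theorem, as formalised in \cite[Theorem 6.3]{KM16}.
\end{enumerate}
\end{fact}

The next lemma is folklore; compare \cite{PY22}.

\begin{lem}\label{lem:seq}
If $\Det_{n+1}$ holds, every sequence of games of index $n$ has a solution. Moreover, $\PCA$ proves $\Det\to\Det^\omega$.
\end{lem}
\begin{proof}
Given $(G_k)_k$, let Odd choose $k$ by playing $1^k0$, losing if he never plays $0$. Even then chooses a role and they play $G_k$, with ranks raised by one if she took the role of Odd. A winning strategy for Odd would contain winning strategies for both players of some $G_k$, which is absurd. So Even has a winning strategy, and it computes a solution. The second claim is an instance of $\Sigma^1_2$-choice, which $\PCA$ proves \cite[VII.6.9]{Sim09}.
\end{proof}

\section{From determinacy to cut elimination}\label{sec:upper}

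Throughout this section we fix a derivation $d$.

\subsection{Runs}

Let $c$ be a cut of $d$. The \emph{link} $(c,a)$ joins two occurrences with address $a$. Its \emph{left end} has the left cut formula of $c$ as origin, and its \emph{right end} the right one.

\begin{defn}[Configurations]
A \emph{configuration} is a finite non-empty set $C$ of nodes of $d$ whose internal occurrences are partitioned into links, such that the links are the edges of a tree with vertex set $C$. Its \emph{conclusion} consists of its external occurrences. Joining the subderivations at the nodes of $C$ by one cut for each link gives a derivation $[C]$, unique up to commutation of cuts.
\end{defn}

There are three kinds of \emph{step} from $C$. Each \emph{consumes} the nodes $u$, $v$ that it mentions.
\begin{enumerate}
\item[(I)] \emph{Cut step.} If $u\in C$ is a cut, replace it by its two premises.
\item[(II)] \emph{Internal step.} Suppose the two ends of a link are principal at $u,v\in C$. The link is \emph{reduced} as follows. For $\unit/\bot$, delete the $\unit$ node and replace the other node by its premise. For $\otimes/\parr$ and $\mu/\nu$, replace both nodes by all their premises. For $\oplus/\with$, replace the $\oplus$ node by its premise and the $\with$ node by the matching premise.
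\item[(III)] \emph{Output step.} If the principal occurrence at $u\in C$ is external, \emph{output} the rule at $u$. There is one successor configuration for each premise, obtained by replacing $u$ with that premise. If the rule is $\otimes$, we keep only the nodes still connected to that premise. The other nodes, and their links, are \emph{discarded}.
\end{enumerate}
Each step preserves the tree property. Some step is always available. Indeed, if neither (I) nor (III) applies, each node selects the link containing its principal occurrence. There are fewer links than nodes, so some link is selected from both ends. As $\zero$ has no rule, (II) applies.

Steps are simulated by finitely many reductions of $[C]$. Step (I) needs none. For (II), commute cuts until the link is a topmost cut of the joining, and apply a critical step. For (III), commute the rule below all the joining cuts.

\begin{defn}[Runs]
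A \emph{run} is a sequence of configurations starting from the root of $d$. At each stage it performs the available step that consumes the node with least code, and passes to one of the successors. An infinite run \emph{progresses} if it outputs infinitely many rules and the branch formed by these rules has a good thread.
\end{defn}

\begin{lem}\label{lem:runs}
If every infinite run has infinitely many output steps, then $d$ is productive. If every infinite run progresses, then $d$ is $\omega$-normalisable. The first hypothesis is equivalent to a $\Pi^0_2$ property of $d$, and the second is $\Pi^1_2$.
\end{lem}
\begin{proof}
Runs are deterministic between outputs. So the first hypothesis says that from every reachable configuration an output step is reached, which is $\Pi^0_2$. The outputs of all runs then form a cut-free derivation $e$, whose branches correspond to the infinite runs. Let $d_k$ agree with $e$ at nodes of length less than $k$, and continue at each node of length $k$ with the corresponding $[C]$. Then $d_k\red^*d_{k+1}$ by steps at nodes of length at least $k$, and the limit is $e$. Under the second hypothesis $e$ is progressing.
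\end{proof}

\subsection{The game of a cut}

Fix an infinite run $\rho$, and let $V$ be the set of nodes occurring in it. A node enters $\rho$ at most once. It is then consumed, discarded, or \emph{stuck}, meaning that it stays forever. Likewise a link is created at most once, and is then reduced, discarded, or \emph{permanent}.

No available step involves only stuck nodes. Such a step would stay available, so every later step would consume a node with a smaller code, and there are only finitely many of those. We draw two conclusions about the nodes that are not consumed.
\begin{itemize}
\item A stuck node has an internal principal occurrence. This is an end of a permanent link, and we call that end \emph{blocked}. No link has two blocked ends.
\item Suppose a link is discarded by an output step at $w$. Its \emph{far end} is the end further from $w$ in the tree of the configuration. Every discarded node carries the far end of a discarded link, namely the first link on its way to $w$.
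\end{itemize}

\begin{defn}[The game $G_c$]
Let $c$ be a cut consumed in $\rho$. The game $G_c$ has players Left and Right, who own the left and right ends of links respectively. Its positions are the addresses $a$ such that the link $(c,a)$ occurs in $\rho$. Play starts at the empty address, and the fate of $(c,a)$ decides what happens at $a$.
\begin{enumerate}
\item If it is reduced by $\oplus/\with$ or $\mu/\nu$, play moves to the unique new link.
\item If it is reduced by $\otimes/\parr$, the owner of the $\otimes$ end chooses one of the two new links.
\item If it is reduced by $\unit/\bot$, the owner of the $\unit$ end loses.
\item If it is discarded, the owner of the far end loses.
\item If it is permanent, the owner of the blocked end loses. If there is no blocked end, Left loses.
\end{enumerate}
An infinite play is a path in both cut formulas. It is lost by the player in whose formula it is good.
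\end{defn}

Informally, each player claims that his own cut formula is false. The sequence of games $G_c$ is arithmetical in $d$ and $\rho$. If the cut formula of $c$ has depth at most $n$, then $G_c$ is a parity game of index $2n+1$.

\begin{prop}\label{prop:key}
If $d$ is progressing and the sequence of games $G_c$ has a solution, then $\rho$ progresses.
\end{prop}
\begin{proof}
Let $\sigma_c$ be the given winning strategy in $G_c$. Call an internal occurrence at a node of $V$, with origin at the cut $c$, \emph{safe} if it belongs to the winner of $G_c$ and its address is a position consistent with $\sigma_c$. Call a node \emph{safe} if it is in $V$ and all its internal occurrences are safe. The root is safe.

We claim that every safe node $u$ has a safe premise, which enters $\rho$ when $u$ is consumed. A safe occurrence is not a blocked end or a far end, since $\sigma_c$ is winning. So $u$ is neither stuck nor discarded, and it is consumed by some step. Occurrences in the context keep their addresses, so we need only check new ones.
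\begin{itemize}
\item For a cut step, take the premise on the side of the winner of $G_u$.
\item For an output step, take the premise followed by $\rho$. There is one because $\rho$ is infinite, and it has no new internal occurrences.
\item For an internal step, the principal occurrence is safe, so the rule is not $\unit$. If it is $\otimes$, take the premise chosen by $\sigma_c$. Otherwise exactly one premise of $u$ enters $\rho$. Its minor occurrences are safe, because the corresponding moves are forced or belong to the opponent.
\end{itemize}

The claim gives a branch $\mathfrak b$ of safe nodes that meets every configuration of $\rho$. As $d$ is progressing, $\mathfrak b$ has a good thread $t$. An internal thread of $\mathfrak b$ determines an infinite play consistent with some $\sigma_c$, on the side of the winner, and is therefore bad. So $t$ is external, and we may extend it down to the root.

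The occurrences of $t$ then lie in the conclusions of the configurations of $\rho$. Every rule of $\mathfrak b$ in which $t$ is principal is output by $\rho$. Hence the output is infinite, and has a thread with the same path as $t$.
\end{proof}

\begin{thm}\label{thm:upper}
$\Det^\omega$ implies $\CE(\all)$. If $\Det_{2n+2}$ holds and $d$ is progressing with cut formulas of depth at most $n$, then every infinite run of $d$ progresses. Hence $\Det$ implies $\CE(\bd)$.
\end{thm}
\begin{proof}
Combine Proposition~\ref{prop:key} with Lemmas~\ref{lem:seq} and~\ref{lem:runs}.
\end{proof}

\begin{rem}
If no cut formula contains $\otimes$ or $\parr$, each $G_c$ has a single play and the solution is arithmetical. So $\ACA$ proves cut elimination for such derivations, and in particular for the additive fragment studied in \cite{FS13}.
\end{rem}

\section{From cut elimination to determinacy}\label{sec:lower}

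For the converse we must show that certain derivations do not terminate under \emph{any} reduction sequence. We first introduce an invariant of reduction.

\subsection{Decorations}

A decoration refines the additive connectives of a derivation to connectives with any countable number of arguments, including none.

\begin{defn}[Arenas]
An \emph{arena} is a countable set of \emph{states} with an involution $q\mapsto q^\perp$. Each state has a formula $|q|$, with $|q^\perp|=|q|^\perp$. For the $i$-th component of $|q|$ there is a set $q_i$ of \emph{successor} states having that component as formula, and $(q^\perp)_i=\{r^\perp\mid r\in q_i\}$. The set $q_i$ is a singleton unless the main connective of $|q|$ is $\oplus$ or $\with$. A state $q$ is \emph{empty} if $|q|=\Bool$ and $q_0=q_1=\emptyset$.
\end{defn}

\begin{defn}[Decorations]
A \emph{decoration} of $d$ is a tree whose nodes lie over nodes of $d$, with the root over the root. A node over $u$ assigns to each occurrence at $u$ a state with that formula. We require the following.
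\begin{itemize}
\item Context occurrences keep their states, and cut formulas have dual states. The state of a minor occurrence is a corresponding successor of the principal state.
\item A node over a $\with$ rule with principal state $q$ has, for each $i$ and each $r\in q_i$, one child over the $i$-th premise, with minor state $r$. It has no other children.
\item A node over any other rule has exactly one child over each premise.
\end{itemize}
\end{defn}

\begin{lem}[Lifting]\label{lem:lift}
Let $\delta$ be a decoration of $d$.
\begin{enumerate}
\item If $d$ has conclusion $\Bool$ and the state at the root of $\delta$ is empty, then $d$ does not terminate.
\item The limit of any depth-increasing sequence from $d$ has a decoration with the same states at the root as $\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d\red d'$ reduce the cut $c$. Perform the same step at every node of $\delta$ over $c$. In the case $\oplus/\with$, the $\oplus$ node has a child with minor state $r\in q_i$, and we cut it against the child of the $\with$ node with minor state $r^\perp\in(q^\perp)_i$. When the cut commutes with $\with$, we copy it to every child. The other steps are as in $d$.

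This gives a decoration of $d'$ with the same root states, which agrees with $\delta$ at nodes shorter than $c$. It is uniformly computable from $\delta$, so the construction can be iterated along a reduction sequence. In (2) the decorations converge. In (1), a last rule other than cut would be $\oplus$, and this needs a successor of the empty state.
\end{proof}

\subsection{The derivation of a sequence of games}

For a game $\Omega$ of index $n$, let $\kappa_j$ be $\nu$ for even $j$ and $\mu$ for odd $j$, and put
\[
F:=\kappa_nX_n\cdots\kappa_0X_0\ \bigwith_{m<2}\Bigl(\Bool\parr\wn\bigoplus_{m'<2,\ j\le n}(\oc X_j\otimes\Bool^\perp)\Bigr).
\]
Let $F_n:=F$, let $F_{j-1}$ be the unfolding of $F_j$, and let $U:=\bigoplus_{m',j}(\oc F_j\otimes\Bool^\perp)$. Then $F_j$ unfolds, through the binders of $X_j,\dots,X_0$, to $\bigwith_m(\Bool\parr\wn U)$. Dually,
\[
F_j^\perp\ \text{ unfolds to }\ \bigoplus_m(\Bool^\perp\otimes\oc U^\perp),\qquad
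U^\perp=\bigwith_{m',j}(\wn F_j^\perp\parr\Bool).
\]
A passage through the body of $F$ chooses a bit $m$ for Odd and a bit $m'$ for Even, and \emph{announces} a rank $j$. A path with infinitely many passages is good in $F$ iff the largest rank announced infinitely often is even.

Let $(G_k)_k$ be a non-empty finite or infinite sequence of games. Each has its own $\Omega$, $F_j$ and $U$; we suppress the index $k$. We build a sketch with conclusion $\Bool$. Its \emph{main sequents} have the form $\Bool,\wn\Gamma$. Each member of $\wn\Gamma$ belongs to some game $G_k$ and is labelled with a position $p$ of that game. It is either $\wn U[p]$, with Even to move at $p$, or $\wn F_j^\perp[p]$, with Odd to move at $p$.

To \emph{ask Odd} at a sequent $\wn\Gamma,\oc F_j[p]$ means to promote, unfold, and apply $\with$ and $\parr$. This leads to the two main sequents $\Bool,\wn\Gamma,\wn U[pm]$, for $m<2$.

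Every main sequent has a finite queue of \emph{tasks}, and performs the first one. The root is the main sequent $\Bool$, with the single task of opening $G_0$. When a new labelled formula is added, we append the two tasks of playing $0$ and $1$ at it. The tasks are performed as follows.
\begin{enumerate}
\item[(a)] \emph{Open $G_k$.} Append the task of opening $G_{k+1}$, if that game exists. Contract $\wn\Gamma$ and cut on $\oc F$. At the left premise $\wn\Gamma,\oc F[\langle\rangle]$, ask Odd. The right premise is the main sequent $\Bool,\wn\Gamma,\wn F^\perp[\langle\rangle]$.
\item[(b)] \emph{Play $m'$ at $\wn U[p]$.} Contract this formula and derelict one copy. Choose the summand $(m',j)$ with $j=\Omega(pm')$, and apply $\otimes$. Close the premise $\Bool^\perp,\Bool$ by the identity derivation. At the premise $\wn\Gamma,\oc F_j[pm']$, ask Odd.
\item[(c)] \emph{Play $m$ at $\wn F_j^\perp[p]$.} Contract this formula, then derelict and unfold one copy. Choose the summand $m$ and apply $\otimes$. Close the premise $\Bool^\perp,\Bool$ by the identity derivation. At the premise $\wn\Gamma,\oc U^\perp$, promote and apply $\with$ and $\parr$. For each pair $(m',j')$ this gives
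\[\Bool,\ \wn\Gamma,\ \wn F_{j'}^\perp[pmm'].\]
If $j'=\Omega(pmm')$, this is a main sequent. Otherwise close it by weakenings, $\oplus$ and $\unit$.
\end{enumerate}
Let $d_G$ be the expansion of this sketch. It is computable from the games.

\begin{lem}\label{lem:prog}
If $(G_k)_k$ has no solution, then $d_G$ is progressing.
\end{lem}
\begin{proof}
Let $\mathfrak b$ be a branch of the sketch. It passes through infinitely many main sequents, so it performs every task that enters its queue. In particular it opens every game.

Suppose $\mathfrak b$ takes the left premise when it opens $G_k$. The premises it takes when asking Odd define a strategy $\tau_k$ for Odd. This strategy answers every move of Even, because both bits are eventually played at each $\wn U[p]$. A play $x$ consistent with $\tau_k$ determines a thread. The thread waits at $\wn U[p]$ until the next bit $m'$ of $x$ is played there. It then follows the derelicted copy, through $F_{\Omega(pm')}$, to $\wn U[pm'm]$, where $m=\tau_k(pm')$. The announced ranks are those of $x$, so the thread is good iff Even wins $x$.

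Suppose instead that $\mathfrak b$ takes the right premise. Its choices in the tasks (c) define a strategy $\tau_k$ for Even. As $\mathfrak b$ is infinite, the announced ranks are again the correct ones. Each play $x$ consistent with $\tau_k$ determines a thread through the formulas $F_j^\perp$, which is good iff Odd wins $x$.

The sequence $(\tau_k)_k$ is computable from $\mathfrak b$ and the games. It is not a solution, so some play defeats some $\tau_k$. The thread of this play satisfies the hypothesis of Lemma~\ref{lem:sketch}(2).
\end{proof}

\begin{lem}\label{lem:diverge}
The derivation $d_G$ does not terminate.
\end{lem}
\begin{proof}
Take as states the pairs of an origin and an address in it. The origins are the conclusion, its formal dual, and the cut formulas. An address in a cut formula records a position of its game. Successors extend the address, with two exceptions and their duals. The states of the displayed formulas $\Bool$ have no successors. And at the position $p$ we delete the last step leading to a summand $(m',j)$ of $U$ whenever $j\ne\Omega(pm')$.

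Assign to each occurrence its own origin and address, and remove the subtrees above those premises of $\with$ that have no successor state. This is a decoration provided that no remaining $\oplus$ rule uses a deleted successor. The choices in (b) are permitted. A $\oplus$ rule on $\Bool$ occurs only above the $\with$ rule on $\Bool^\perp$ in an identity derivation, or above an incorrect announcement in (c). Both have been removed. The root state is empty, so Lemma~\ref{lem:lift}(1) applies.
\end{proof}

\begin{thm}[Strength of cut elimination]\label{thm:main}
Over $\ACA$:
\begin{enumerate}
\item $\CE(\all)$, $\Prod(\all)$, $\Term(\all)$ and $\Det^\omega$ are equivalent.
\item $\CE(\bd)$, $\Prod(\bd)$, $\Term(\one)$, $\Det$ and $\RFN(\Pi^1_3)$ are equivalent.
\end{enumerate}
Over $\PCA$, all these statements are equivalent to one another and to Rabin's decidability theorem.
\end{thm}
\begin{proof}
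By Lemmas~\ref{lem:prog} and~\ref{lem:diverge}, a sequence of games without a solution refutes $\Term(\all)$. For a single game, the only cut of $d_G$ is at the root, so an undetermined game refutes $\Term(\one)$. Theorem~\ref{thm:upper} closes both cycles of implications. The rest follows from Fact~\ref{fact:det} and Lemma~\ref{lem:seq}.
\end{proof}

\section{Cyclic derivations}\label{sec:cyclic}

The sequents of $d_G$ grow without bound, and this is what lets the threads of one branch cover a whole strategy. For cyclic derivations we need a different lower bound. We embed arithmetic with fixed points into cyclic $\muMALL$, keeping the first-order information in a decoration. The normal form will then contain the witness for a $\Pi^1_2$ statement as one of its good threads.

We use the standard fact that progressivity of a cyclic derivation is an inclusion between B\"uchi automata. It is therefore decidable, provably in $\ACA$ \cite{KMPS19}.

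\subsection{Arithmetic with fixed points}

Terms are built from $0,\mathsf s,+,\times$. The \emph{atoms} are $t=t'$ and $X(t)$, for a fixed predicate $X$. Formulas are built from atoms and expressions $Z(t)$ by $\to$, $\wedge$, $\forall$ and $(\nu Zx.A)(t)$, where $Z$ is positive in $A$. We put $\ff:=(0=\mathsf s0)$ and $\neg A:=A\to\ff$. A \emph{Horn formula} has the form $a_1\to\cdots\to a_k\to a$, for atoms $a_i,a$ and $k\geq0$.

The theory $\muPA$ has classical logic, induction for all formulas, and the following axioms, where $P=\nu Zx.A$ and $A[B]$ denotes substitution of $B$ for $Z$.
\begin{itemize}
\item[(Horn)] $x=x$, \ $\mathsf sx=0\to\ff$, \ $\mathsf sx=\mathsf sy\to x=y$, and the equations for $+$ and $\times$.
\item[(Eq)] $t=t'\to A(t)\to A(t')$.
\item[(Unf)] $P(t)\to A[P](t)$.
\item[(Coind)] $\forall x(B(x)\to A[B](x))\to B(t)\to P(t)$.
\end{itemize}
M\"ollerfeld's \emph{$\mu$-calculus} \cite{Mol02} is the corresponding second-order theory, with comprehension for formulas without set quantifiers. A model of $\muPA$ together with its definable sets is a model of the $\mu$-calculus. So the latter is conservative over $\muPA$, by an argument available in $\ACA$.

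\begin{fact}\label{fact:cons}
Provably in $\PCA$, every $\Pi^1_3$ theorem of $\PCA$ is a theorem of the $\mu$-calculus.
\end{fact}

This strengthening of M\"ollerfeld's theorem is established in \cite[\S6]{KM16}, in the proof of Theorem~6.1, and underlies Theorem~6.3 there. It is our only reason for using $\PCA$ as the base theory in Theorem~\ref{thm:cyclic}.

\subsection{From arithmetic to cyclic derivations}

Fix a set $X$, and a finite set $\mathcal H$ of Horn formulas that are true in $(\mathbb N,X)$ and include (Horn). A formula is \emph{guarded} if every subformula $Z(t)$ is the antecedent of an implication. Let $\mathsf M$ be the theory over \emph{minimal} logic, in guarded formulas, with axioms $\mathcal H$, (Eq), (Unf) and (Coind). It has no induction axiom. Put
\[
I:=\nu Zx.\bigl(\neg\,x=0\wedge\forall y(x=\mathsf sy\to Z(y))\bigr),\qquad N(x):=\neg I(x).
\]
The formula $A^N$ is obtained by restricting quantifiers to $N$ and replacing each $\nu Zx.B$ by $\nu Zx.(N(x)\wedge B^N)$. The formula $A^g$ is obtained by putting $\neg\neg$ before every atom, every $Z(t)$ and every fixed point formula. It is guarded. The next lemma follows \cite{Tup04,CD25}.

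\begin{lem}\label{lem:neg}
If $\muPA+\mathcal H$ proves a sentence $C$, then $\mathsf M$ proves $(C^N)^g$.
\end{lem}
\begin{proof}
First reason classically without induction. By (Unf), $N$ contains $0$ and is closed under $\mathsf s$. If a formula $B$ holds at $0$ and is closed under $\mathsf s$, then (Coind) gives $\neg B(x)\to I(x)$, so $B$ holds on $N$. Applying this to conjunctions with $N$ gives relativised induction, and hence closure of $N$ under $+$ and $\times$.

An induction on $A$ shows that, for number parameters in $N$, the formula $A^N$ depends only on the restrictions to $N$ of its free predicate variables. So the relativisation of (Coind) follows from (Coind) for $N\wedge B^N$. The other relativised axioms are immediate. Thus $C^N$ is classically provable without induction.

It remains to check that $g$ interprets this classical theory in $\mathsf M$. Every $A^g$ satisfies $\neg\neg A^g\to A^g$ in minimal logic. This deals with classical logic, $\mathcal H$ and (Eq). It also deals with (Unf), since $(A[\nu Zx.A])^g=A^g[\nu Zx.A^g]$.

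For (Coind), note that in $\mathsf M$ positive contexts are monotone and negative ones antitone. This follows by simultaneous induction on the context, using (Unf) and (Coind) at fixed points. Now $(A[B])^g$ has $B^g$ exactly where $A^g[B^g]$ has $\neg\neg B^g$, so the former implies the latter. Hence (Coind) for $A^g$ and $B^g$ gives the translated axiom.
\end{proof}

\begin{defn}[The arithmetical arena]
\emph{Linear formulas} are built from atoms, their duals, the connectives of $\muMALL$, quantifiers, and fixed points with a numerical argument. The states are the linear sentences, up to replacing closed terms by terms of equal value. The formula $|q|$ is obtained by deleting the arguments of fixed points and variables, and putting
\[
|a|:=\Bool\ \text{ for atoms }a,\qquad |\forall xA|:=|A|\with|A|,
\]
and dually. Both successor sets of an atom are $\{\unit\}$ if it is true in $(\mathbb N,X)$, and empty otherwise. Both successor sets of $\forall xA$ are $\{A(n)\mid n\in\mathbb N\}$. Duals are treated dually, and the other successors are the evident ones.

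A sequent of linear formulas is \emph{realised} if there is one progressing cyclic derivation that has, for each numerical instance of the sequent, a decoration with that instance at the root. We require the decorations to be uniformly computable from $X$.
\end{defn}

Let $A^\circ$ be Girard's translation \cite{Gir87b}. It sends $A\to B$ to $\wn(A^\circ)^\perp\parr B^\circ$ and $\wedge$ to $\with$, and commutes with the other constructs.

\begin{lem}\label{lem:real}
If $\mathsf M$ proves $C$, then $C^\circ$ is realised.
\end{lem}
\begin{proof}
Identity sequents are realised by the identity derivations. The rules of first-order linear logic preserve realisability. Indeed, the rule for $\exists$ becomes a $\oplus$ rule, decorated with the value of the witness. The rule for $\forall$ becomes a $\with$ rule on two copies of the same derivation. The other rules are unchanged, and add no branches except in promotion loops. Girard's translation turns a proof in minimal logic into a finite linear proof, so it suffices to realise the axioms. We omit the superscript $\circ$.

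\emph{Horn formulas.} Apply $\parr$ to separate the hypotheses. For each hypothesis $a_i$, derelict $\wn a_i^\perp$ and apply $\with$ and $\bot$. Conclude $a$ by $\oplus$ and $\unit$. The decoration reaches this last step only if all the $a_i$ are true, and then $a$ is true.

\emph{(Eq).} Treat the hypothesis $t=t'$ in the same way, then derelict and use the identity derivation. If the decoration reaches it, then $A(t)$ and $A(t')$ are the same state.

\emph{(Unf).} Derelict, unfold $P(t)^\perp$, and use the identity derivation.

\emph{(Coind).} Let $H:=\forall x(\wn B(x)^\perp\parr A[B](x))$. We must realise
\[
\wn H^\perp,\ \wn B(t)^\perp,\ P(t).\tag{$*$}
\]
Unfold $P(t)$, contract $\wn H^\perp$, and cut on $A[B](t)$. The premise $\wn H^\perp,\wn B(t)^\perp,A[B](t)$ follows from identities by finitely many rules. The other premise is the case $D=A$ of the sequents
\[
\wn H^\perp,\ D_B^\perp,\ D_P.
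\]
Here $D$ ranges over the subformulas of the linear formula $A$, with $\oc$ and $\wn$ counted as connectives. The formulas $D_B$ and $D_P$ arise from $D$ by replacing the variables bound in $A$ with their fixed points, and $Z$ with $B$ or $P$ respectively.

We decompose $D_B^\perp$ and $D_P$ in step, as in the identity derivation. We contract $\wn H^\perp$ before each $\otimes$, and weaken it at atoms. At an exponential we promote and then derelict. Since $Z$ is guarded and positive, it occurs only in subformulas $\oc Z(t')$. There we only promote, which gives $(*)$ with $t'$ in place of $t$.

After erasing terms this is a finite graph, and the numerical instances of its sequents supply the decorations. For progressivity we use Lemma~\ref{lem:sketch}. A branch that enters an identity derivation has a good thread there. On a branch that returns to $(*)$ infinitely often, the thread on the side of $P$ unfolds $P$ infinitely often and stays in its scope, so it is good. Any other branch eventually stays in the parallel decomposition. Its two threads visit dual proper binders of $A$ infinitely often, so one of them is good.
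\end{proof}

\subsection{Reflection}

Fix an arithmetical formula $E(e,x,y)$, with parameter $X$, such that
\[
\pi(e):\quad\text{for every $X$ there is a sequence $0=x_0,x_1,\dots$ with $E(e,x_i,x_{i+1})$ for all $i$}
\]
is a universal $\Pi^1_2$ formula. By Kleene's normal form, we may let $E$ say that $y$ codes an immediate extension of $x$ in the $e$-th tree primitive recursive in $X$. Put
\[
S:=\nu Zx.\,\neg\forall y\bigl(E(e,x,y)\to\neg Z(y)\bigr).
\]

\begin{lem}\label{lem:witness}
Suppose that a cut-free progressing derivation has a decoration in the arithmetical arena whose root is $((S(0)^N)^g)^\circ$. Then there is a sequence $0=x_0,x_1,\dots$ with $E(e,x_i,x_{i+1})$ for all $i$.
\end{lem}
\begin{proof}
We give truth values to the states reachable from the root. Declare all instances of the fixed points coming from $I$ and $S$ false, and their duals true. Atoms have their values in $(\mathbb N,X)$. Read $\unit,\otimes,\with,\forall$ conjunctively and $\bot,\parr,\oplus,\exists$ disjunctively. Give $\oc A$ and $\wn A$ the value of $A$. The reachable states are instances of a fixed finite list of formulas, so this valuation is arithmetical.

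The translation of a formula has its classical value when $I$ and $S$ are read as empty. In particular the root is false, and the translation of $E$ has the value of $E$. Moreover, every false fixed point has a false unfolding. This is clear for $S$ and for the exponentials. The body of $I(n)$ fails at its first conjunct if $n=0$, and at $y=n-1$ otherwise.

We can therefore follow a branch of the decoration along which all states are false. At a $\with$ or $\otimes$ rule, go to the first child whose minor state is false. The other rules preserve falsity, and the rule $\unit$ is never met. This branch lies over a branch of the derivation, which has a good thread. As there are no cuts, we may start the thread at the root.

Consider the outermost binder that the thread visits infinitely often. It is a $\nu$. It is not auxiliary by Lemma~\ref{lem:sketch}(1), since at a false $\oc A$ we always choose $A$. It does not come from $I$ either. To return from $I(n)$ to $I(y)$ through the bound variable, the thread passes a false instance of the implication $n=\mathsf sy\to I(y)$, so that $y<n$.

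Hence the thread visits the translations of $S(x_0),S(x_1),\dots$, with $x_0=0$. To get from $x=x_i$ to $y=x_{i+1}$, it passes a state of the form
\[
\oc N(y)\otimes\bigl(\oc E(e,x,y)\otimes(\neg S(y))^\perp\bigr),
\]
where we omit the translations, and it takes the right component twice. Our branch does this only when the left components are true. So $E(e,x_i,x_{i+1})$ holds.
\end{proof}

\begin{thm}[Strength of cyclic cut elimination]\label{thm:cyclic}
Over $\PCA$:
\begin{enumerate}
\item $\CE(\cyc)$ is equivalent to $\RFN(\Pi^1_2)$.
\item $\Prod(\cyc)$, $\Term(\cyc)$ and $\RFN(\Pi^0_2)$ are equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
Let $d$ be cyclic and progressing, with cut formulas of depth at most $n$. Progressivity of $d$ is provably decidable, so $\PCA$ proves it by $\Sigma^0_1$-completeness. It also proves $\Det_{2n+2}$, by Fact~\ref{fact:det}(2). By Theorem~\ref{thm:upper} it proves both hypotheses of Lemma~\ref{lem:runs} for $d$. These are $\Pi^0_2$ and $\Pi^1_2$ sentences. So $\RFN(\Pi^0_2)$ implies $\Prod(\cyc)$, and $\RFN(\Pi^1_2)$ implies $\CE(\cyc)$.

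Assume $\CE(\cyc)$, and suppose $\PCA$ proves $\pi(e)$. By Fact~\ref{fact:cons}, so does the $\mu$-calculus. It then proves $S(0)$, by (Coind) applied to the range of the sequence. Hence $\muPA$ proves $S(0)$. Given any set $X$, Lemmas~\ref{lem:neg} and~\ref{lem:real} provide a progressing cyclic derivation with a decoration whose root is $((S(0)^N)^g)^\circ$. By $\CE(\cyc)$ and Lemma~\ref{lem:lift}(2), some cut-free progressing derivation has such a decoration too. Lemma~\ref{lem:witness} gives the required sequence. So $\pi(e)$ is true.

Finally, suppose $\RFN(\Pi^0_2)$ fails. Then $\PCA$ proves a false $\Sigma^0_1$ sentence. By the MRDP theorem, which is provable in Peano arithmetic, we may take it to be $\exists\vec y\,(t=t')$. The Horn formula $t=t'\to\ff$ is true, and we add it to $\mathcal H$. By Fact~\ref{fact:cons}, $\muPA+\mathcal H$ proves $\ff$. By Lemma~\ref{lem:neg}, $\mathsf M$ proves $\neg\neg\ff$, and hence $\ff$. So $\ff$ is realised, by Lemma~\ref{lem:real}. This state is empty, so the realising derivation does not terminate, by Lemma~\ref{lem:lift}(1). Thus $\Term(\cyc)$ fails.
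\end{proof}

We finish by showing, in the ordinary metatheory, that the principles are distinct.

\begin{cor}[Separations]\label{cor:sep}
\leavevmode
\begin{enumerate}
\item $\CE(\all)$ is provable in $\Pi^1_3\CA$. Even $\Term(\one)$ is not provable in $\Delta^1_3\CA$, nor in $\PCA$ together with any true $\Sigma^1_3$ sentence.
\item Over $\PCA$, $\Prod(\cyc)$ does not imply $\CE(\cyc)$, and $\CE(\cyc)$ does not imply $\Term(\one)$.
\item Over $\ACA$, $\CE(\bd)$ does not imply $\CE(\all)$.
\end{enumerate}
\end{cor}
\begin{proof}
If $\sigma$ is a $\Sigma^1_k$ sentence, then $\PCA+\sigma+\RFN(\Pi^1_k)$ proves the consistency of $\PCA+\sigma$. By G\"odel's second theorem, no true $\Sigma^1_k$ sentence implies $\RFN(\Pi^1_k)$ over $\PCA$. Now $\RFN(\Pi^0_2)$ is arithmetical and $\RFN(\Pi^1_2)$ is $\Pi^1_2$. So (1) and (2) follow from Theorems~\ref{thm:main} and~\ref{thm:cyclic} and Fact~\ref{fact:det}(2).

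For (3), let $\mathcal M$ consist of the sets definable in $(\mathbb N,\emptyset)$ in the language of $\muPA$. It is an $\omega$-model of the $\mu$-calculus, and a $\beta$-model because it is closed under the hyperjump. Each $\Det_n$ is a $\Pi^1_3$ theorem of $\PCA$, so $\mathcal M$ satisfies $\Det$ by Fact~\ref{fact:cons}.

The evaluation games of the sentences of this language form a computable sequence of parity games. (Numbers are played in unary, and two extra ranks punish a player who never finishes.) Being a winning strategy is a $\Pi^1_1$ property, so a solution in $\mathcal M$ would be a genuine solution. It would compute the set of true sentences, which is not in $\mathcal M$ by Tarski's theorem. So $\Det^\omega$ fails in $\mathcal M$, and Theorem~\ref{thm:main} gives the claim.
\end{proof}

\section{Conclusions and future work}

We have identified the content of cut elimination for ill-founded $\muMALL$ with the determinacy of parity games, and that of its cyclic case with $\Pi^1_2$-reflection for $\PCA$. The reducibility candidates of \cite{CL26} can thus be replaced by one game for each cut, but not by any logically weaker principle.

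Two questions remain open here. Our lower bounds apply to every strategy built from the standard reductions, but not to the bare \emph{admissibility} of cut, whose strength we do not know. Also, our level-by-level bounds do not match: $\Det_{2n+2}$ suffices for cut formulas of depth $n$, while we need depth $n+4$ to recover $\Det_n$. An exact correspondence would determine the strength of each fragment of bounded alternation.

\end{document}
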